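# A short proof of the classification for the $N$-component cubic Schrödinger system on the line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Luo and Wei showed that every $H^1$ solution of $u_i''+2|u|^2u_i=\eta_i^2u_i$, $1\le i\le N$, is an explicit ratio of determinants. We give a short proof that derives the formula directly from the equation. One monotonicity identity reduces the system to first order, and one substitution then turns it into $v_i'=\eta_iv_i$. The proof uses only calculus, linear algebra and uniqueness for the initial value problem. Repeated parameters and vanishing components need no separate treatment. The nondegeneracy theorem and the mass identities follow in a few more lines.

## 1. Introduction

Let $\mu_1,\dots,\mu_N<0$, and put $\eta_i=\sqrt{-\mu_i}$ and $D=\operatorname{diag}(\eta_1,\dots,\eta_N)$. We write the system $-u_i''-2(\sum_j u_j^2)u_i=\mu_iu_i$ as

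$$
u''=D^2u-2|u|^2u,\qquad u\in H^1(\mathbb R;\mathbb R^N), \tag{1}
$$

where $u$ is a column vector. A solution is bounded, so $u''\in L^2$. Hence it is smooth, and $u,u'\to0$ at $\pm\infty$.

For $a\in\mathbb R^N$ define

$$
v(x)=(2D)^{-1}e^{xD}a,\qquad Z(x)=(2D)^{-1}+\int_{-\infty}^x vv^T,\qquad U^a=Z^{-1}v. \tag{2}
$$

The matrix $Z$ is positive definite, so $U^a(x)$ is a smooth function of $(x,a)\in\mathbb R\times\mathbb R^N$.

**Theorem 1.** *The solutions of (1) are exactly the functions $U^a$, $a\in\mathbb R^N$. Their components are*

$$
U^a_i(x)=a_ie^{\eta_ix}\,\frac{\det\big(I+B^{(i)}M(x)\big)}{\det\big(I+M(x)\big)}, \tag{3}
$$

*where*

$$
M_{jk}(x)=\frac{a_ja_k\,e^{(\eta_j+\eta_k)x}}{2\sqrt{\eta_j\eta_k}\,(\eta_j+\eta_k)},\qquad
B^{(i)}=\operatorname{diag}\Big(\frac{\eta_i-\eta_j}{\eta_i+\eta_j}\Big)_{j=1}^N .
$$

*In particular $a_i=\lim_{x\to-\infty}e^{-\eta_ix}U_i^a(x)$. Thus the solution determines $a$, and $U_i^a\equiv0$ if and only if $a_i=0$.*

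For distinct $\mu_i$ and nonzero components, this is the main theorem of Guo, Luo and Wei [GLW2, Theorem 1.1], together with its converse [GLW2, Proposition 2.1]. It is proved in Section 2. Their other four theorems are deduced in Section 3.

### Previous work

The explicit solutions come from the reflectionless potentials of Kay and Moses [KM]. Multi-soliton solutions of multicomponent Schrödinger equations were constructed by Nogami and Warke [NW]. The point of the classification is that (1) has no other solutions.

Frank, Gontier and Lewin [FGL] proved this for $N=2$, and Guo, Luo and Wei [GLW1] for $N=3$, using constants of motion. The general case is due to [GLW2]. The later paper of Chen, Guo, Luo and Wei [CGLW] follows the same method, and I know of no other proof for general $N$. That method has four parts:

1. The ansatz (3) is put in vector form by expanding two determinants over all principal minors.
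2. The second-order equation is verified for this ansatz.
3. The asymptotics at $-\infty$ of an arbitrary solution are obtained from a Volterra equation, a fundamental system and variation of constants.
4. A weighted contraction estimate shows that these asymptotics determine the solution.

### What is new

The contribution of this note is the proof. For $N=1$, the soliton $u=\eta\operatorname{sech}\eta x$ has a companion $K=-\eta\tanh\eta x$, and

$$
u'=Ku,\qquad K'=-u^2,\qquad K^2+u^2=\eta^2 .
$$

We show that every solution of (1), for every $N$, satisfies these same relations with $K$ a symmetric matrix. This follows from the monotonicity identity (5) below. The substitution $u=(D+K)v$ then gives $v'=Dv$.

Thus the equation is integrated directly. Parts 3 and 4 above disappear, because the $a_i$ arise as constants of integration. Part 2 becomes the same short computation read backwards, and part 1 becomes one round of column operations.

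Several ingredients have precedents. The substitution has the form of the classical Gelfand–Levitan, or double commutation, transformation (see [GT]). The cumulative mass matrix $\int_{-\infty}^xuu^T$ was recently used for the Lieb–Thirring inequality by Read and Schulz [RS], extending a scalar argument of Benguria and Loss [BL]. Identity (7) is the usual Cauchy matrix identity, which is also used in [GLW2]. No result from these papers is assumed here.

## 2. Proof of Theorem 1

### Step 1. Reduction to first order

Let $u$ solve (1), and define the symmetric matrix

$$
K(x)=D-\int_{-\infty}^x uu^T .
$$

Since $K\to D$ at $-\infty$, it is positive definite on some half-line $J=(-\infty,x_0)$. We claim that on $J$

$$
u'=Ku,\qquad K'=-uu^T,\qquad K^2+uu^T=D^2. \tag{4}
$$

The middle relation holds by definition. Let

$$
w=u'-Ku,\qquad E=K^2+uu^T-D^2
$$

be the errors in the other two. By (1) and the product rule,

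$$
\begin{aligned}
w'&=D^2u-|u|^2u-K(w+Ku)=-Kw-Eu,\\
E'&=-uu^TK-Kuu^T+u'u^T+u(u')^T=wu^T+uw^T .
\end{aligned}
$$

Since $E$ is symmetric, $\operatorname{tr}(EE')=2w^TEu$. Therefore

$$
\boxed{\ \Big(|w|^2+\tfrac12\operatorname{tr}E^2\Big)'=-2\,w^TKw.\ } \tag{5}
$$

The function in parentheses is nonnegative and tends to $0$ at $-\infty$. By (5) it is nonincreasing on $J$. So it vanishes on $J$, which proves (4).

### Step 2. Linearization

On $J$ put $P=D+K$, which is positive definite, and write $u=Pv$. The last two relations in (4) give $P'=K^2-D^2$, so

$$
u'-Ku=(K^2-D^2)v+Pv'-K(D+K)v=P\,(v'-Dv). \tag{6}
$$

The left side is zero. Hence $v'=Dv$, that is, $v=(2D)^{-1}e^{xD}a$ for some $a\in\mathbb R^N$. Moreover,

$$
(P^{-1})'=P^{-1}uu^TP^{-1}=vv^T,\qquad P^{-1}\to(2D)^{-1}\ \text{ at }-\infty .
$$

So $P^{-1}$ is the matrix $Z$ of (2), and $u=U^a$ on $J$.

### Step 3. The converse

Now take any $a\in\mathbb R^N$ and define $v,Z$ by (2). On all of $\mathbb R$ put

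$$
P=Z^{-1},\qquad K=P-D,\qquad u=Pv=U^a .
$$

Then $K'=-Pvv^TP=-uu^T$. Integrating $(vv^T)'=Dvv^T+vv^TD$ from $-\infty$ gives

$$
DZ+ZD=I+vv^T. \tag{7}
$$

Multiplying on the left and right by $P$ gives $PD+DP=P^2+uu^T$, which says $K^2+uu^T=D^2$. So the computation (6) applies, and it gives $u'=Ku$. Thus (4) holds on $\mathbb R$, and

$$
u''=(K'+K^2)u=D^2u-2|u|^2u .
$$

The symmetric matrix $K$ is bounded, because $\operatorname{tr}K^2\le\operatorname{tr}D^2$. Hence $|u|^2=-(\operatorname{tr}K)'$ is integrable, and $u'=Ku\in L^2$. So every $U^a$ solves (1).

By Step 2, an arbitrary solution agrees with some $U^a$ on a half-line. By uniqueness for the initial value problem, the two agree on $\mathbb R$. This proves the first assertion of the theorem.

### Step 4. Cramer's rule

It remains to rewrite (2) as (3). Put $S=(2D)^{1/2}$ and $p=Sv$. Then $p_j=a_je^{\eta_jx}/\sqrt{2\eta_j}$, and

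$$
M_{jk}=\frac{p_jp_k}{\eta_j+\eta_k}=\int_{-\infty}^xp_jp_k,\qquad SZS=I+M,\qquad U^a=S(I+M)^{-1}p .
$$

Fix $i$. By Cramer's rule, $U_i^a=\sqrt{2\eta_i}\,\det A/\det(I+M)$, where $A$ is $I+M$ with column $i$ replaced by $p$.

For each $k\ne i$, subtract $p_k/(\eta_i+\eta_k)$ times column $i$ of $A$ from column $k$. The $(j,k)$ entry becomes

$$
\delta_{jk}+\frac{p_jp_k}{\eta_j+\eta_k}-\frac{p_jp_k}{\eta_i+\eta_k}
=\delta_{jk}+\frac{\eta_i-\eta_j}{\eta_i+\eta_k}\,M_{jk}.
$$

So outside column $i$ the new matrix agrees with

$$
C=I+(\eta_iI-D)\,M\,(\eta_iI+D)^{-1}.
$$

Row $i$ of the new matrix is $p_ie_i^T$, and row $i$ of $C$ is $e_i^T$. Expanding both determinants along this row gives $\det A=p_i\det C$. Finally,

$$
(\eta_iI+D)^{-1}\,C\,(\eta_iI+D)=I+B^{(i)}M,
$$

which proves (3). The last assertions of the theorem follow from (3), since $M\to0$ at $-\infty$. $\qquad\blacksquare$

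## 3. Repeated parameters, masses and nondegeneracy

Let $\kappa_1,\dots,\kappa_m$ be the distinct values among the $\eta_i$, and call $I_\alpha=\{i:\eta_i=\kappa_\alpha\}$ a block. For $r\in\mathbb R^m$, let $V^r$ denote the solution (2) of the $m$-component system with parameters $\kappa_1,\dots,\kappa_m$.

As in [GLW2], consider a solution $u=U^a$ that does not vanish identically on any block. By Theorem 1, this means that we can write

$$
(a_i)_{i\in I_\alpha}=r_\alpha n^{(\alpha)},\qquad r_\alpha\ne0,\quad |n^{(\alpha)}|=1 .
$$

The linearized operator at $u$ is

$$
L\phi=-\phi''+\big(D^2-2|u|^2I-4uu^T\big)\phi .
$$

**Theorem 2** ([GLW2, Theorems 1.2–1.5]). *For such a solution the following hold.*

**(a)** *For $i\in I_\alpha$ we have $u_i=n_i^{(\alpha)}V^r_\alpha$.*

**(b)** *For every $\alpha$ we have $\int_{\mathbb R}\sum_{i\in I_\alpha}u_i^2=2\kappa_\alpha$.*

**(c)** *The kernel of $L$ in $H^1(\mathbb R;\mathbb R^N)$ has dimension $N$, with basis $\partial_{a_1}U^a,\dots,\partial_{a_N}U^a$. Equivalently, it is the tangent space of the family in (a), obtained by varying $r$ and the unit vectors $n^{(\alpha)}$.*

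**Proof of (a).** The factor multiplying $a_i$ in (3) depends on $i$ only through $\eta_i$. Hence $u_i=n_i^{(\alpha)}V_\alpha$ for $i\in I_\alpha$, where $V_\alpha=\sum_{i\in I_\alpha}n_i^{(\alpha)}u_i$. Then $|V|=|u|$, so $V$ is an $H^1$ solution of the $m$-component system. Since $e^{-\kappa_\alpha x}V_\alpha\to r_\alpha$ at $-\infty$, Theorem 1 gives $V=V^r$.

**Proof of (b).** Let $\Gamma=\int_{\mathbb R}uu^T$, so that $K\to D-\Gamma$ at $+\infty$. By Step 3, (4) holds on $\mathbb R$. Letting $x\to+\infty$ in its last relation gives

$$
(D-\Gamma)^2=D^2. \tag{8}
$$

So $D-\Gamma$ commutes with $D^2$, and therefore $\Gamma$ is block diagonal. By (a), its block on $I_\alpha$ is $\rho_\alpha\, n^{(\alpha)}(n^{(\alpha)})^T$, where $\rho_\alpha=\int_{\mathbb R}\sum_{i\in I_\alpha}u_i^2>0$. Applying this block of (8) to $n^{(\alpha)}$ gives $(\kappa_\alpha-\rho_\alpha)^2=\kappa_\alpha^2$. Hence $\rho_\alpha=2\kappa_\alpha$.

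**Proof of (c).** The upper bound on the dimension is the standard Wronskian argument. Let $\phi,\psi\in H^1$ lie in $\ker L$. The potential in $L$ is symmetric, so $\phi'\cdot\psi-\phi\cdot\psi'$ is constant. It is also integrable, so it is zero. Thus the space of Cauchy data

$$
\{(\phi(0),\phi'(0)):\phi\in\ker L\}\subset\mathbb R^{2N}
$$

is orthogonal to its image under the isometry $(y,z)\mapsto(-z,y)$. Cauchy data determine $\phi$, so $\dim\ker L\le N$.

For the lower bound, fix $b\in\mathbb R^N$, and let a dot denote the derivative with respect to $a$ in the direction $b$. Differentiating the equation gives $L\dot u=0$. Since $M,\dot M\to0$ at $-\infty$, formula (3) gives $e^{-xD}\dot u\to b$ there. So the linear map $b\mapsto\dot u$ is injective.

It remains to check that $\dot u\in H^1$. No block of $a$ is zero, so $b=Ta$ for some block diagonal matrix $T$. Both $T$ and $T^T$ commute with $D$. With $G=Z-(2D)^{-1}$, definition (2) gives $\dot v=Tv$ and $\dot Z=TG+GT^T$. Differentiating $Zu=v$, we get

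$$
Z\dot u=T(v-Gu)-GT^Tu=(2D)^{-1}(T+T^T)u-ZT^Tu .
$$

Since $Z^{-1}=D+K$, this says

$$
\dot u=\big[(D+K)(2D)^{-1}(T+T^T)-T^T\big]\,u .
$$

Both $K$ and $K'$ are bounded by (4), so $\dot u\in H^1$. This proves the first assertion of (c). The second follows from (a), since $(r_\alpha,n^{(\alpha)})$ are polar coordinates on the blocks of $a$. $\qquad\blacksquare$

In particular, (1) has no solution with orthonormal components when $N\ge2$, as conjectured in [FGL] and first proved in [GLW2]. Indeed, by (a), orthogonality forces the $\eta_i$ to be distinct, while by (b) unit norms then force them all to equal $1/2$.

## References

[BL] R. D. Benguria and M. Loss, *Connection between the Lieb–Thirring conjecture for Schrödinger operators and an isoperimetric problem for ovals on the plane*, Contemp. Math. 362 (2004), 53–61.

[CGLW] B. Chen, Y. Guo, Y. Luo and J. Wei, *Cubic nonlinear Schrödinger systems and orthonormal fermionic ground states in $\mathbb R$*, arXiv:2610.17941 (2026).

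[FGL] R. L. Frank, D. Gontier and M. Lewin, *The nonlinear Schrödinger equation for orthonormal functions II: application to Lieb–Thirring inequalities*, Commun. Math. Phys. 384 (2021), 1783–1828.

[GT] F. Gesztesy and G. Teschl, *On the double commutation method*, Proc. Amer. Math. Soc. 124 (1996), 1831–1840.

[GLW1] Y. Guo, Y. Luo and J. Wei, *Classification and nondegeneracy of cubic nonlinear Schrödinger systems in $\mathbb R$*, Anal. PDE (2026), to appear.

[GLW2] Y. Guo, Y. Luo and J. Wei, *Complete classification and nondegeneracy of $N$-component cubic nonlinear Schrödinger system in $\mathbb R$*, arXiv:2606.16544 (2026).

[KM] I. Kay and H. E. Moses, *Reflectionless transmission through dielectrics and scattering potentials*, J. Appl. Phys. 27 (1956), 1503–1508.

[NW] Y. Nogami and C. S. Warke, *Soliton solutions of multicomponent nonlinear Schrödinger equation*, Phys. Lett. A 59 (1976), 251–253.

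[RS] L. Read and M. R. Schulz, *The sharp one-dimensional Lieb–Thirring inequality for the sum of eigenvalues*, arXiv:2609.10478 (2026).
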